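\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[ruled]{algorithm2e}
\allowdisplaybreaks

\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\aS}{\alpha_{\mathrm{Sh}}}
\newcommand{\lS}{\lambda_{\mathrm{Sh}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Approximately Counting Independent Sets under Many Size Constraints: a Threshold at Shearer's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
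\maketitle

\begin{abstract}
We locate the computational threshold for approximately counting independent sets in an $n$-vertex graph of maximum degree $\Delta$ when the vertices are partitioned and the number chosen from each part is prescribed. The critical density is $\aS=\lS/(1+\lS)$, where $\lS=(\Delta-1)^{\Delta-1}/\Delta^\Delta$ is Shearer's bound from the Lov\'asz local lemma. If no part is asked for more than an $\alpha<\aS$ fraction of its vertices, we count and sample to accuracy $\eps$ in randomized polynomial time, for every partition into parts of size at least $C\log(n/\eps)$. This allows order $n/\log n$ simultaneous constraints. For $\alpha>\aS$, even an exponential-factor approximation with a bounded number of parts is impossible unless NP=RP. The threshold is asymptotic to $1/(e\Delta)$, about half of its value for a single constraint. The algorithm is analyzed through the spectrum of a Markov chain that is killed when some part runs short of free vertices.
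\end{abstract}

\section{Introduction}

The hard-core model on a graph $G$ at fugacity $\lam$ gives each independent set $I$ probability proportional to $\lam^{|I|}$. On graphs of maximum degree $\Delta\ge3$, its partition function $Z_G(\lam)$ can be approximated efficiently for
\[ \lam<\lam_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta} \]
by the algorithm of Weitz~\cite{Wei06}, and is hard to approximate for $\lam>\lam_c(\Delta)$~\cite{Sly10,SS14,GSV16}. Davies and Perkins~\cite{DP23} found the corresponding threshold for independent sets of a given size $\alpha n$. It is
\[ \alpha_c(\Delta)=\frac{\lam_c(\Delta)}{1+(\Delta+1)\lam_c(\Delta)}\sim\frac{e}{1+e}\cdot\frac1\Delta\,. \]
Their algorithm tunes the fugacity until the expected size is right, and then rejects samples of the wrong size.

In physical language, fixing the size gives the canonical ensemble of one species of particle. In this paper we treat the canonical ensemble of a mixture: the vertices are divided into parts, and each part has its own quota. Two things change. First, each constraint can cost a polynomial factor in the acceptance probability, so rejection sampling is of no use when there are many constraints. Second, the constraints interact. Particles in one part crowd the vertices of a second part, which then needs a higher fugacity to meet its quota, and so crowds a third part more severely.

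We show that this cascade determines the complexity of the problem. The resulting threshold is governed by Shearer's bound~\cite{She85,SS05}
\[ \lS(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{\Delta^\Delta}=\max_{x>0}\frac{x}{(1+x)^\Delta}\,, \]
and tree uniqueness does not enter its formula. Shearer's bound is known to be a computational threshold for the independence polynomial at \emph{negative} fugacity~\cite{HSV18,PR17,GGS17}. Here it arises in an unweighted counting problem.

\subsection{Preliminaries}

Throughout, $\Delta\ge3$ is fixed, and $G=(V,E)$ has $n\ge2$ vertices and maximum degree at most $\Delta$. We write $N(v)$ and $N[v]$ for open and closed neighborhoods. We are given a partition $V=V_1\cup\dots\cup V_r$, and we put $n_i=|V_i|$ and $L=\min_i n_i$. For a vector $\bk=(k_1,\dots,k_r)$ of non-negative integers, let
\[ \cI_\bk=\{I\subseteq V \text{ independent}: |I\cap V_i|=k_i\text{ for all }i\}\,, \]
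let $\mu_\bk$ be the uniform distribution on $\cI_\bk$, and let $|\bk|=\sum_ik_i$. We call $\bk$ \emph{$\alpha$-admissible} if $k_i\le\alpha n_i$ for every $i$. The $i$th unit vector is $\be_i$.

A \emph{relative $\eps$-approximation} to $z$ is a number in $[e^{-\eps}z,e^\eps z]$. An \emph{$\eps$-approximate sample} from a distribution is a random output within total variation distance $\eps$ of it. Randomized counting algorithms are required to succeed with probability at least $3/4$. An FPRAS is such an algorithm which works for all $\eps$ and runs in time polynomial in $n$ and $1/\eps$.

Our critical density is
\[ \aS(\Delta)=\frac{\lS(\Delta)}{1+\lS(\Delta)}=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-1)^{\Delta-1}+\Delta^\Delta}\,. \]
To see where it comes from, consider a hard-core model in which all fugacities are at most $x$. A vertex is \emph{free}, meaning that its closed neighborhood is unoccupied, with probability at least $1/(x+(1+x)^\Delta)$. Equality holds at the center of the star $K_{1,\Delta}$. So a part that is given fugacity $x$ reaches density at least $x/(x+(1+x)^\Delta)$. The maximum of this expression is $\aS(\Delta)$, attained at $x=1/(\Delta-1)$. Below $\aS$ we can therefore expect a single bound on the fugacities to serve all parts at once, while above $\aS$ the cascade can continue without limit.

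\subsection{Main results}

\begin{theorem}\label{thm:main}
Fix $\Delta\ge3$ and $\alpha\in(0,1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itm:alg} If $\alpha<\aS(\Delta)$, there is a constant $C$ such that the following holds for all $\eps\in(0,1/2)$, all graphs of maximum degree at most $\Delta$, all partitions with $L\ge C\log(n/\eps)$, and all $\alpha$-admissible $\bk$. The set $\cI_\bk$ is non-empty, an $\eps$-approximate sample from $\mu_\bk$ can be drawn in time polynomial in $n$, and a relative $\eps$-approximation to $|\cI_\bk|$ can be computed in randomized time polynomial in $n$ and $1/\eps$.
\item\label{itm:hard} If $\alpha>\aS(\Delta)$, there are an integer $r$ and constants $\beta,c>0$ such that, unless \textup{NP=RP}, no randomized polynomial-time algorithm approximates $|\cI_\bk|$ within a factor $e^{cn}$ for all $\alpha$-admissible $\bk$, on graphs of maximum degree at most $\Delta$ partitioned into $r$ parts of size at least $\beta n$.
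\end{enumerate}
\end{theorem}

Part~\ref{itm:alg} assumes nothing about how the edges are distributed among the parts. The part sizes may be very different from each other, and the degrees of the polynomials do not depend on $r$. When $L\ge\beta n$, the hypothesis on $L$ can fail only if $2^n\le(n/\eps)^{C/\beta}$, and then we can enumerate all subsets of $V$. This gives the following.

\begin{cor}
If $\alpha<\aS(\Delta)$, then for every $\beta>0$ there is an FPRAS for $|\cI_\bk|$ on $\alpha$-admissible instances with $L\ge\beta n$. If $\alpha>\aS(\Delta)$, then for some $\beta>0$ there is none, unless \textup{NP=RP}.
\end{cor}

For $\Delta=3$ the threshold falls from $\alpha_c=4/17$ to $\aS=4/31$, and as $\Delta\to\infty$ we have $\aS/\alpha_c\to(1+e)/e^2\approx0.503$. The hardness does not come from an existence problem. Indeed $\aS<1/(2\Delta)$, and for $\alpha\le1/(2\Delta)$ we can split each $V_i$ with $k_i\ge1$ into $k_i$ blocks of size at least $2\Delta$. Haxell's theorem on independent transversals~\cite{Hax01} then shows that $\cI_\bk\ne\emptyset$.

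Our sampler adds one vertex at a time, and after each addition it runs a down/up walk that moves particles within their parts. The analysis uses neither zero-freeness nor a local central limit theorem. It has three steps.
\begin{enumerate}[label=\textup{(\roman*)}]
\item With high probability every part $V_i$ has noticeably more than $(\Delta-1)k_i$ free vertices.
\item On configurations with that many free vertices, the walk satisfies a Bochner inequality, a discrete form of positive curvature.
\item Curvature on a set of high probability does not rule out a bottleneck, because that set might consist of several phases. We show that a second phase would survive the removal of a particle. Removing all the particles then gives a contradiction.
\end{enumerate}
Steps (i) and (ii) reach their limits at the same ratio $1/(\Delta-1)$ of particles to free vertices. This coincidence is what makes the algorithm sharp.

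\subsection{Related work}

For a single part, Jain, Perkins, Sah and Sawhney~\cite{JPSS22} gave a deterministic algorithm below $\alpha_c$. Jain, Michelen, Pham and Vuong~\cite{JMPV23} proved optimal mixing of the down/up walk in the same range. Carlson, Davies, Kolla and Perkins~\cite{CDKP22} found thresholds for the Ising model at fixed magnetization.

The closest work with more than one constraint concerns the two sides of a bipartite graph. Kocurek, Oveis Gharan and Tjowasi~\cite{KOT26} sample such slices on random regular bipartite graphs. Narang, Perkins, Wang and Wee~\cite{NPWW26} prove worst-case hardness for a range of slices of average density above $1/\Delta$, and determine the threshold for the balanced hard-core model. Kuchukova, Perkins and Povill~\cite{KPP26} study colorings with prescribed class sizes. We know of no earlier sharp threshold for independent sets with an unbounded number of size constraints.

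Several of our tools have a history. The Bochner method for particle systems is due to Boudou, Caputo, Dai Pra and Posta~\cite{BCDP06}. For the unconstrained hard-core model, Chen, Chen, Chen, Yin and Zhang~\cite{CCCYZ25} proved rapid mixing under a condition on the least adjacency eigenvalue, and G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS26} gave a Bochner proof. Lemma~\ref{lem:bochner} is a canonical-ensemble counterpart of that criterion. Lemma~\ref{lem:hardy} is a local occupancy inequality for nearly stationary distributions, in the spirit of~\cite{LMRRW24,DT26}, and Lemma~\ref{lem:decay} uses Agmon's exponential weights~\cite{Agm82}. Induction on ratios of counts is familiar from the work of Rosenfeld and of Wanless and Wood~\cite{WW22}. Annealing with mixing from warm starts only is developed systematically in~\cite{HMRW25}. Finally, the idea of attaching a reservoir to a hard instance in order to set its fugacity comes from~\cite{DP23}. What we add to it is the cascade of reservoirs.

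\subsection{Further questions}

Theorem~\ref{thm:main}\ref{itm:alg} does not cover parts of bounded size. For parts of logarithmic size it gives inverse-polynomial accuracy, which is weaker than an FPRAS. Both restrictions arise because we ask all parts to have many free vertices at the same time.

\begin{question}
For $\alpha<\aS(\Delta)$, is there an FPRAS for $|\cI_\bk|$ with no assumption on the part sizes?
\end{question}

A positive answer would include independent transversals with blocks of size more than $1+1/\lS(\Delta)\sim e\Delta$. Also, the number of parts in our reduction grows as $\alpha$ decreases to $\aS$, and we have not determined the threshold for a fixed $r\ge2$. Our results say nothing about \#BIS, the other well-known open case mentioned in~\cite{DP23}.

\section{Algorithms}\label{sec:alg}

In this section we fix $0<\alpha<\aS(\Delta)$, and admissible means $\alpha$-admissible. Put
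\[ \lam=\frac1{\Delta-1}\,,\qquad a=\frac1{\lam+(1+\lam)^\Delta}<\frac12\,, \]
so that $\aS=\lam a$ and $(\Delta-1)\alpha<a$. We divide the gap between the last two numbers by setting
\[ \eta=\frac{a-(\Delta-1)\alpha}7\,,\qquad b_s=(\Delta-1)\alpha+s\eta\quad(0\le s\le7)\,. \]
In particular $b_7=a$.

The letters $C$ and $c$ denote positive constants that depend only on $\Delta$ and $\alpha$ and may change from line to line. A quantity is \emph{negligible} if it is at most $n^Ce^{-cL}$. We assume that $L\ge C_0\log n$, where $C_0$ is a sufficiently large constant, chosen last. Thus $L$ is large, and negligible quantities are as small as we need.

For an independent set $I$, let
\[ F_i(I)=\{v\in V_i:N[v]\cap I=\emptyset\}\,,\qquad A_i(I)=|F_i(I)| \]
be the set of free vertices of $V_i$ and the \emph{free volume} of $V_i$. Deleting a vertex from $I$ increases $A_i$ by between $0$ and $\Delta+1$. Double counting gives
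\begin{equation}\label{eq:ratio}
k_i\,|\cI_\bk|=\sum_{J\in\cI_{\bk-\be_i}}A_i(J)\qquad(k_i\ge1)\,.
\end{equation}
We write
\[ \cG_\bk(s)=\{I\in\cI_\bk:A_i(I)\ge b_sn_i\text{ for all }i\}\,. \]

One step of the \emph{down/up walk} on $\cI_\bk$ chooses $x\in I$ uniformly, say $x\in V_i$, and replaces it by a uniform vertex of $F_i(I-x)$. For $f\colon\cI_\bk\to\mathbb R$ and $J\in\cI_{\bk-\be_i}$, let $\bar f(J)$ be the average of $f(J+x)$ over $x\in F_i(J)$, and let it be $0$ if that set is empty. Define
\[ D_xf(I)=f(I)-\bar f(I-x)\quad(x\in I)\,,\qquad \cL f(I)=\sum_{x\in I}D_xf(I)\,. \]
The transition matrix of the walk is $\mathrm{Id}-\cL/|\bk|$. Unless we say otherwise, inner products and norms are taken with respect to counting measure. The operator $\cL$ is symmetric, and its quadratic form is
\[ \cE(f)=\langle f,\cL f\rangle=\sum_I\sum_{x\in I}(D_xf(I))^2=\frac12\sum_{I,I'}\kappa(I,I')\,(f(I)-f(I'))^2\,. \]
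Here $\kappa(I,I-x+w)=1/A_i(I-x)$ for $x\in I\cap V_i$ and $w\in F_i(I-x)\setminus\{x\}$, and $\kappa=0$ otherwise. We call $\kappa$ the \emph{rate} of a move. If $k_i\ge1$, then splitting a second moment into a mean and a variance gives
\begin{equation}\label{eq:split}
k_i\|f\|^2=\sum_{J\in\cI_{\bk-\be_i}}A_i(J)\bar f(J)^2+\sum_I\sum_{x\in I\cap V_i}(D_xf(I))^2\,.
\end{equation}
Summing over $i$ shows that the eigenvalues of $\cL$ lie in $[0,|\bk|]\subseteq[0,n]$.

Let $\cL^\circ$ be the principal submatrix of $\cL$ indexed by $\cG_\bk(1)$. It describes the walk killed on leaving that set. We identify functions on $\cG_\bk(1)$ with their extensions by zero, so that the quadratic form of $\cL^\circ$ is $\cE$. Its eigenvalues are $0\le\theta_1(\bk)\le\theta_2(\bk)\le\cdots$, with $\theta_2(\bk)=\infty$ if there is only one.

The algorithms rest on two propositions, proved in Sections~\ref{sec:free} and~\ref{sec:gap}.

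\begin{prop}\label{prop:free}
For every admissible $\bk$, the set $\cI_\bk$ is non-empty, $1-\mu_\bk(\cG_\bk(4))$ is negligible, and $\EE_{\mu_\bk}A_i\ge b_3n_i$ for all $i$.
\end{prop}

\begin{prop}\label{prop:gap}
For every admissible $\bk$ we have $\theta_2(\bk)>\eta/2$.
\end{prop}

\subsection{Approximate sampling}

\begin{algorithm}[ht]
\DontPrintSemicolon
\LinesNumbered
\caption{Sample-$\bk$}
\KwIn{$G$, a partition, an admissible $\bk$, and $\eps>0$}
Let $I=\emptyset$ and $T=\lceil C_1n\log(n/\eps)\rceil$\;
\While{some $i$ has $|I\cap V_i|<k_i$}{
Take the least such $i$, and report failure if $F_i(I)=\emptyset$\;
Add a uniform vertex of $F_i(I)$ to $I$\;
Update $I$ by $T$ steps of the down/up walk\;
}
Output $I$\;
\end{algorithm}

\begin{theorem}\label{thm:sample}
There are constants $C_1,C_2$ such that, if $L\ge C_2\log(n/\eps)$, then Sample-$\bk$ returns an $\eps$-approximate sample from $\mu_\bk$. It makes $O(n^2\log(n/\eps))$ steps of the walk.
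\end{theorem}

\begin{proof}
There are at most $n$ iterations, and applying a Markov kernel does not increase total variation distance. It is therefore enough to show, for any admissible $\bk$ with $k_i\ge1$, that an iteration started from $\mu_{\bk-\be_i}$ ends within distance $\eps/n$ of $\mu=\mu_\bk$. By Proposition~\ref{prop:free}, the iteration reports failure with negligible probability.

Let $\nu$ be the sub-probability distribution of $I$ after the vertex is added. By~\eqref{eq:ratio},
\[ \nu(I)=\frac1{|\cI_{\bk-\be_i}|}\sum_{x\in I\cap V_i}\frac1{A_i(I-x)}\le\frac{k_i}{|\cI_{\bk-\be_i}|}\le n\,\mu(I)\,. \]
So $g=\nu/\mu-\nu(\cI_\bk)$ has mean zero under $\mu$, and $|g|\le n$. In this proof we take norms and inner products with respect to $\mu$. With $P=\mathrm{Id}-\cL/|\bk|$, it remains to bound $\|P^Tg\|_1$.

Let $Q$ be obtained from $P$ by setting to zero the rows and columns outside $\cG_\bk(1)$. Let $\rho$ be the probability that the stationary walk is outside $\cG_\bk(1)$ at one of the times $0,\dots,T$. Since $T=O(n^2)$, Proposition~\ref{prop:free} and a union bound show that $\rho$ is negligible. Moreover,
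\[ \langle\one,Q^T\one\rangle=1-\rho\,,\qquad \|P^Tg-Q^Tg\|_1\le n\rho\,. \]

The matrix $Q$ is positive semidefinite, with eigenvalues at most $1$. Let $\chi$ be a unit eigenvector for the largest one. By Proposition~\ref{prop:gap}, all the other eigenvalues of $Q^T$ are at most $\delta=e^{-\eta T/(2n)}$. Hence $\langle\chi,\one\rangle^2\ge1-\rho-\delta$. As $g$ is orthogonal to $\one$, this gives $\langle\chi,g\rangle^2\le(\rho+\delta)n^2$, and so
\[ \|P^Tg\|_1\le n\rho+\|Q^Tg\|_2\le n\big(\rho+\sqrt{\rho+\delta}+\delta\big)\,. \]
This is at most $\eps/(2n)$ if we take $C_1$ and then $C_2$ large enough, and we can make the failure probability at most $\eps/(2n)$ as well.
\end{proof}

\subsection{Approximate counting}

Choose a sequence from $\mathbf 0$ to $\bk$ that increases one coordinate by one at each step. All its members are admissible. By~\eqref{eq:ratio}, $|\cI_\bk|$ is a product of at most $n$ factors of the form
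\[ \frac{|\cI_{\bk'+\be_i}|}{|\cI_{\bk'}|}=\frac{n_i}{k'_i+1}\cdot\EE_{\mu_{\bk'}}\frac{A_i}{n_i}\,. \]
The variable $A_i/n_i$ lies in $[0,1]$, and its mean is at least $b_3$ by Proposition~\ref{prop:free}. We estimate the mean from $O(n^2\eps^{-2}\log n)$ independent runs of Sample-$\bk'$ with accuracy $b_3\eps/(4n)$, recording $0$ for a failed run. By Hoeffding's inequality, with probability at least $1-1/(4n)$ the additive error is at most $b_3\eps/(2n)$, and then we have a relative $\eps/n$-approximation to the factor. Multiplying the estimates proves Theorem~\ref{thm:main}\ref{itm:alg}, subject to the two propositions.

\subsection{Free volume}\label{sec:free}

We will need to separate the parts with large quotas from those with small quotas. For $S\subseteq\{1,\dots,r\}$, let $V_S=\bigcup_{j\in S}V_j$ and define
\begin{align*}
A_i^S(I)&=|\{v\in V_i:N[v]\cap V_S\cap I=\emptyset\}|\,,\\
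\cG^S&=\{I\in\cI_\bk:A_j(I)\ge b_1n_j\text{ for all }j\in S\}\,.
\end{align*}
If $S$ contains all indices, then $A_i^S=A_i$ and $\cG^S=\cG_\bk(1)$. In the next two lemmas $\bk$ is admissible and $i$ is any index, in $S$ or not.

The first lemma says that a slowly varying function supported where the free volumes are at least $b_1n_j$ sees the larger free volume $an_i$ on average.

\begin{lemma}\label{lem:hardy}
If $f$ vanishes outside $\cG^S$, then
\[ \sum_IA_i^S(I)f(I)^2\ge an_i\|f\|^2-C\,\cE(f)\,. \]
\end{lemma}

\begin{proof}
For $U\subseteq V$ and $u\in V$, put
\[ m(U)=\sum_{I:\,I\cap U=\emptyset}f(I)^2\,,\qquad \cE_u=\sum_{I\ni u}\sum_w\kappa(I,I-u+w)\big(f(I)-f(I-u+w)\big)^2\,. \]
Then $\sum_u\cE_u=2\cE(f)$. We claim that if $u\in U\subseteq V_S$ and $|U|\le\Delta+1$, then
\begin{equation}\label{eq:switch}
m(U-u)-m(U)\le\lam\,m(U)+C\cE_u\,.
\end{equation}

Let $u\in V_j$. The left side is the sum of $f(I)^2$ over those $I\in\cG^S$ with $I\cap U=\{u\}$. For such $I$, the set $W=F_j(I)\setminus U$ has at least $b_1n_j-\Delta-1\ge b_{1/2}n_j$ elements. Define $\zeta>0$ by $(1+\zeta)\alpha/b_{1/2}=\lam$. For $w\in W$, the set $I'=I-u+w$ belongs to $\cI_\bk$ and avoids $U$, and
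\[ f(I)^2\le(1+\zeta)f(I')^2+(1+1/\zeta)\big(f(I)-f(I')\big)^2\,. \]
Average this over $w\in W$ and sum over $I$. Each $I'$ arises from at most $k_j\le\alpha n_j$ pairs $(I,w)$, so the first terms contribute at most $\lam m(U)$. Since $\kappa(I,I')\ge1/n_j$, we have $1/|W|\le\kappa(I,I')/b_{1/2}$, so the second terms contribute at most $C\cE_u$. This proves~\eqref{eq:switch}.

Now fix $v\in V_i$ and let $U=N[v]\cap V_S$. Suppose first that $v\in V_S$. An independent set contains $v$ exactly when it meets $U$ in $\{v\}$, so
\[ \|f\|^2=m(\{v\})+\big(m(U-v)-m(U)\big)\,. \]
We bound the bracket by~\eqref{eq:switch}. We bound $m(\{v\})$ by adding the other elements of $U$ one at a time and applying~\eqref{eq:switch} at most $\Delta$ times. The result is
\[ \|f\|^2\le\big((1+\lam)^\Delta+\lam\big)\,m(U)+C\sum_{u\in N[v]}\cE_u\,. \]
If $v\notin V_S$ then $|U|\le\Delta$, and the same bound follows by starting from $\|f\|^2=m(\emptyset)$. Multiply by $a$ and sum over $v\in V_i$, noting that each $u$ occurs at most $\Delta+1$ times.
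\end{proof}

The second lemma turns this average into an exponential tail bound.

\begin{lemma}\label{lem:decay}
Suppose that $f$ vanishes outside $\cG^S$, and that $f\cdot\cL f\le f^2+\xi$ pointwise for some function $\xi\ge0$. Then
\[ \sum_{I:\,A_i^S(I)<b_5n_i}f(I)^2\le Ce^{-cL}\|f\|^2+C\sum_I\xi(I)\,. \]
\end{lemma}

\begin{proof}
For a small constant $\gamma\in(0,1)$, let
\[ \omega(I)=\exp\Big(\gamma\min\big\{(b_6n_i-A_i^S(I))^+,\,\eta L\big\}\Big)\,,\qquad g=\omega f\,. \]
Expanding the squares gives the identity
\[ \cE(g)=\langle\omega^2f,\cL f\rangle+\frac12\sum_{I,I'}\kappa(I,I')f(I)f(I')\big(\omega(I)-\omega(I')\big)^2\,. \]
A move changes $A_i^S$ by at most $\Delta+1$. So a term of the last sum is at most $C\gamma^2\kappa(I,I')(g(I)^2+g(I')^2)$, and it vanishes unless $I,I'\in\cG^S$ and $A_i^S(I)\ne A_i^S(I')$.

A move that changes $A_i^S$ takes place in a part $V_j$ with $j\in S$, and it starts or ends in $\bigcup_{v\in V_i}N[v]$, a set of at most $(\Delta+1)n_i$ vertices. From $I\in\cG^S$, the total rate of moves starting at a given vertex is at most $1$. The total rate of moves ending at a given vertex of $V_j$ is at most $k_j/A_j(I)\le1$. Therefore
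\[ \cE(g)\le(1+C\gamma^2n_i)\|g\|^2+e^{2\gamma\eta L}\sum_I\xi(I)\,. \]
Apply Lemma~\ref{lem:hardy} to $g$. If $\gamma$ is small enough and $L$ is large enough, we obtain
\[ \sum_I\Big(an_i-\frac\eta2n_i-A_i^S(I)\Big)g(I)^2\le Ce^{2\gamma\eta L}\sum_I\xi(I)\,. \]
Where $A_i^S<b_6n_i$, the coefficient is at least $\eta n_i/2$. Elsewhere it is at least $-n_i$, and $g=f$. Hence
\[ \sum_{I:\,A_i^S(I)<b_6n_i}g(I)^2\le C\|f\|^2+Ce^{2\gamma\eta L}\sum_I\xi(I)\,. \]
The lemma follows because $\omega=e^{\gamma\eta L}$ where $A_i^S<b_5n_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
We use induction on $|\bk|$, the case $\bk=\mathbf0$ being trivial. From the induction hypothesis we use only non-emptiness and the bound on the means, so the constants in the tail bound do not change along the induction. By~\eqref{eq:ratio}, for all $\bk'\le\bk$ and all $j$ with $k'_j\ge1$,
\begin{equation}\label{eq:ind}
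k'_j\,|\cI_{\bk'}|\ge b_3n_j\,|\cI_{\bk'-\be_j}|>0\,.
\end{equation}
In particular $\cI_\bk\ne\emptyset$. Fix a small constant $\sigma>0$ with $(\Delta+1)\sigma\le\eta$, and let $S=\{j:k_j\ge\sigma n_j\}$.

\emph{Large quotas.} Let $j\in S$ and $t=\lfloor\sigma n_j\rfloor$. For $0\le s\le t$, put
\[ \pi_s=\mu_{\bk-s\be_j}\big(A_j<b_1n_j+s(\Delta+1)\big)\,. \]
Let $s<t$. If we delete a vertex of $V_j$ from a set counted by $\pi_s$, we get a set counted by $\pi_{s+1}$. The latter set has at most $b_2n_j$ free vertices in $V_j$, so
\[ (k_j-s)\,|\cI_{\bk-s\be_j}|\,\pi_s\le b_2n_j\,|\cI_{\bk-(s+1)\be_j}|\,\pi_{s+1}\,. \]
Together with~\eqref{eq:ind}, this gives $\pi_s\le(b_2/b_3)\pi_{s+1}$. Thus $\pi_0\le(b_2/b_3)^t$, and by a union bound $1-\mu_\bk(\cG^S)$ is negligible.

Apply Lemma~\ref{lem:decay} with $f$ the indicator of $\cG^S$ and $\xi=f\cdot\cL f\ge0$. The sum of $\xi$ is the total rate of moves between $\cG^S$ and its complement, which is at most $n|\cI_\bk\setminus\cG^S|$. We conclude that $\mu_\bk(A_i^S<b_5n_i)$ is negligible for every $i$.

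\emph{Small quotas.} Let $U\subseteq V\setminus V_S$. The map $I\mapsto I\setminus U$ is injective on the sets that contain $U$, so repeated use of~\eqref{eq:ind} gives
\[ \mu_\bk(U\subseteq I)\le(\sigma/b_3)^{|U|}\,. \]
Fix $i$, and put $d(u)=|N[u]\cap V_i|$ and $B=\sum_{u\in I\setminus V_S}d(u)$. Then $A_i\ge A_i^S-B$. Since $d(u)\le\Delta+1$ and $\sum_ud(u)\le(\Delta+1)n_i$,
\[ \EE\,e^B=\sum_{U\subseteq V\setminus V_S}\mu_\bk(U\subseteq I)\prod_{u\in U}\big(e^{d(u)}-1\big)\le\exp\Big(\frac\sigma{b_3}\sum_u\big(e^{d(u)}-1\big)\Big)\le e^{\eta n_i/2}\,, \]
provided $\sigma$ is small enough in terms of $\Delta$ and $\alpha$. So $B>\eta n_i$ with probability at most $e^{-\eta n_i/2}$.

It follows that, except with negligible probability, $A_i\ge b_4n_i$ for all $i$. When $C_0$ is large this implies $\EE_{\mu_\bk}A_i\ge b_3n_i$, which completes the induction.
\end{proof}

\subsection{The spectral gap of the killed walk}\label{sec:gap}

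\begin{lemma}\label{lem:bochner}
If $\bk$ is admissible and $f$ vanishes outside $\cG_\bk(5)$, then $\|\cL f\|^2\ge\eta\,\cE(f)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:square}
\|\cL f\|^2=\cE(f)+\sum_I\ \sum_{x,y\in I,\ x\ne y}D_xf(I)\,D_yf(I)\,.
\end{equation}
We group the terms of the double sum according to the parts $V_i\ni x$ and $V_j\ni y$ and the set $J=I-x-y$. Fix such a triple $(i,j,J)$, and let $X=F_i(J)$, $Y=F_j(J)$ and $M=\min\{|X|,|Y|\}$. Call $(x,y)\in X\times Y$ \emph{compatible} if $x$ and $y$ are distinct and non-adjacent. Define
\[ p(x,y)=D_xf(J+x+y)\,,\qquad q(x,y)=D_yf(J+x+y) \]
on compatible pairs, and $p=q=0$ on the other pairs. The contribution of the triple to~\eqref{eq:square} is $\sum pq$.

If $f(J+x+y)=0$ for all compatible pairs, then $p=q=0$ and we discard the triple. Otherwise $J$ is contained in a member of $\cG_\bk(5)$, so
\begin{equation}\label{eq:link}
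|X|\ge b_5n_i\,,\qquad|Y|\ge b_5n_j\,,\qquad M\ge b_5L\ge8\Delta\,.
\end{equation}

\emph{Centering.} By definition, $\sum_xp(x,y)=0$ for each $y$, and $\sum_yq(x,y)=0$ for each $x$. Put
\[ P(x)=\frac1{|Y|}\sum_yp(x,y)\,,\qquad Q(y)=\frac1{|X|}\sum_xq(x,y)\,,\qquad\tilde p=p-P\,,\qquad\tilde q=q-Q\,. \]
Then $P$ and $Q$ have sum zero, and all row and column sums of $\tilde p$ and $\tilde q$ vanish. Consequently $\sum pq=\sum\tilde p\tilde q$. On an incompatible pair we have $\tilde p=-P(x)$ and $\tilde q=-Q(y)$. If $i=j$, then $q(x,y)=p(y,x)$, and so $Q=P$.

\emph{The difference $\tilde p-\tilde q$.} On compatible pairs, $p-q=\bar f(J+x)-\bar f(J+y)$. The right side is zero when $x=y$. Let $z(x,y)$ equal this right side when $x\sim y$, and let it be zero otherwise. Then $p-q+z$ is the sum of a function of $x$ and a function of $y$ on all of $X\times Y$. If $\Pi$ is the orthogonal projection onto the space of such sums, it follows that
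\begin{equation}\label{eq:diff}
\tilde p-\tilde q=\Pi z-z\,.
\end{equation}
Each row and column of $z$ has at most $\Delta$ non-zero entries. Applying Cauchy--Schwarz to the row and column means gives $\|\Pi z\|^2\le(2\Delta/M)\|z\|^2\le\|z\|^2/4$. On adjacent pairs,~\eqref{eq:diff} reads $z=P-Q+\Pi z$. Hence $\|z\|^2\le4\sum_{x\sim y}(P(x)-Q(y))^2$, and
\begin{equation}\label{eq:proj}
\|\Pi z\|^2\le\frac{16\Delta}M\sum_{x\sim y}\big(P(x)^2+Q(y)^2\big)\,.
\end{equation}

\emph{A lower bound for one triple.} On compatible pairs,~\eqref{eq:diff} gives $\tilde p\tilde q\ge\frac12\tilde p^2-\frac12(\Pi z)^2$. Therefore
\begin{equation}\label{eq:onelink}
\sum pq\ge\sum_{x\sim y}P(x)Q(y)+\one_{i=j}\sum_xP(x)^2+\frac12\sum_{\text{compatible}}\tilde p^2-\frac12\|\Pi z\|^2\,.
\end{equation}
Each $x$ lies in at most $\Delta+1$ incompatible pairs, so
\[ \sum p^2=|Y|\sum_xP(x)^2+\sum\tilde p^2\le(|Y|+\Delta+1)\sum_xP(x)^2+\sum_{\text{compatible}}\tilde p^2\,. \]
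The two middle terms of~\eqref{eq:onelink} thus add up to at least $\one_{i=j}\sum p^2/(|X|+\Delta+1)$. For the first term we use
\[ P(x)Q(y)\ge-\frac{k_i|Y|}{2k_j|X|}\,P(x)^2-\frac{k_j|X|}{2k_i|Y|}\,Q(y)^2\,. \]
Writing $d_j(x)=|N(x)\cap V_j|$, we also have
\[ \sum_{x\sim y}P(x)^2\le\sum_{x,y}p(x,y)^2\,\frac{d_j(x)}{|Y|} \]
by Cauchy--Schwarz, and likewise for $Q$. With~\eqref{eq:proj}, these estimates give
\begin{align*}
\sum pq\ge{}&\sum_{x,y}p(x,y)^2\Big[\frac{\one_{i=j}}{|X|+\Delta+1}-\frac{k_i\,d_j(x)}{2k_j|X|}-\frac{8\Delta\,d_j(x)}{M|Y|}\Big]\\
&-\sum_{x,y}q(x,y)^2\Big[\frac{k_j\,d_i(y)}{2k_i|Y|}+\frac{8\Delta\,d_i(y)}{M|X|}\Big]\,.
\end{align*}

\emph{Summing over triples.} The function $q$ for $(i,j,J)$ is the transpose of the function $p$ for $(j,i,J)$. So the double sum in~\eqref{eq:square} is at least $\sum_I\sum_{x\in I}(D_xf(I))^2R(I,x)$, where for $x\in V_i$
\[ R(I,x)=\sum_{y\in I-x}\Big[\frac{\one_{i=j}}{|X|+\Delta+1}-\frac{k_i\,d_j(x)}{k_j|X|}-\frac{16\Delta\,d_j(x)}{M|Y|}\Big]\,. \]
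In each term, $V_j$ is the part containing $y$, and $X,Y,M$ are those of the triple $(i,j,I-x-y)$. Only the pairs $(I,x)$ with $D_xf(I)\ne0$ matter. For such a pair none of these triples was discarded, so~\eqref{eq:link} holds for all of them. Also $I$ is within one move of $\cG_\bk(5)$, so $A:=A_i(I)\ge b_1n_i$. Finally $A\le|X|\le A+2(\Delta+1)$.

There are $k_i-1$ choices of $y$ in $V_i$, at most $k_j$ choices in each $V_j$, and $\sum_jd_j(x)\le\Delta$. Hence
\[ R(I,x)\ge\frac{k_i-1}{A+3(\Delta+1)}-\frac{\Delta k_i}A-\frac CL\ge-\frac{(\Delta-1)k_i}A-\frac CL\ge-\frac{b_0}{b_1}-\frac CL\,. \]
Since $1-b_0/b_1=\eta/b_1\ge2\eta$, we have $1+R(I,x)\ge\eta$ for large $L$. The lemma now follows from~\eqref{eq:square}.
\end{proof}

Lemmas~\ref{lem:decay} and~\ref{lem:bochner} together show that every small eigenvalue of $\cL^\circ$ is in fact negligible.

\begin{lemma}\label{lem:dichotomy}
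Let $\bk$ be admissible, and let $f$ be a unit eigenfunction of $\cL^\circ$ with eigenvalue $\theta\le\eta/2$. Let $g$ agree with $f$ on $\cG_\bk(5)$ and vanish elsewhere. Then $\|f-g\|$ and $\theta$ are negligible.
\end{lemma}

\begin{proof}
We have $f\cdot\cL f=\theta f^2$ at every point of $\cI_\bk$. Lemma~\ref{lem:decay}, with $S=\{1,\dots,r\}$ and $\xi=0$, shows after summing over $i$ that $\|f-g\|$ is negligible.

A single move from $\cG_\bk(5)$ stays in $\cG_\bk(1)$, so
\[ \cL g=\cL^\circ g=\theta f+\cL^\circ(g-f)\,. \]
Since $\|\cL^\circ\|\le n$, the numbers $\|\cL g\|^2$ and $\cE(g)$ differ negligibly from $\theta^2$ and $\theta$ respectively. By Lemma~\ref{lem:bochner}, $\theta(\eta-\theta)$ is negligible, and $\eta-\theta\ge\eta/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Suppose that $\theta_2(\bk)\le\eta/2$, with $\bk$ admissible and $|\bk|$ as small as possible. Then $\bk\ne\mathbf0$, because $\cI_{\mathbf0}$ has one element. Apply Lemma~\ref{lem:dichotomy} to orthonormal eigenfunctions for $\theta_1(\bk)$ and $\theta_2(\bk)$. Their truncations span a two-dimensional space $\mathcal W$ of functions supported on $\cG_\bk(5)$, and there is a negligible $\tau$ such that
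\[ \cE(g)\le\tau\|g\|^2\qquad\text{for all }g\in\mathcal W\,. \]

Choose $i$ with $k_i\ge1$. For $g\in\mathcal W$, let $h$ be the function $\bar g$ on $\cI_{\bk-\be_i}$. Deleting a vertex cannot decrease a free volume, so $h$ is supported on $\cG_{\bk-\be_i}(5)$. By~\eqref{eq:split},
\begin{equation}\label{eq:hnorm}
\|h\|^2\ge\frac{1-\tau}n\,\|g\|^2\,.
\end{equation}

To bound $\cE(h)$, consider a move from $J$ to $J'=J-y+y'$ in $\cI_{\bk-\be_i}$ with $h(J)\ne h(J')$. By symmetry we may assume that $h(J)\ne0$. Then $A_i(J)\ge b_5L>\Delta+1$, so we can choose $x\in F_i(J)\setminus N[y']$. This vertex is free for $J'$ as well, and
\[ h(J)-h(J')=D_yg(J+x)-D_{y'}g(J'+x)-D_xg(J+x)+D_xg(J'+x)\,. \]
Either of the sets $J+x$ and $J'+x$, together with $x,y,y'$, determines the move. So each quantity $D_ug(I)$ occurs in these identities $O(n^3)$ times. All rates are at most $1$, and therefore $\cE(h)\le Cn^3\cE(g)$. With~\eqref{eq:hnorm} this gives
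\[ \cE(h)\le Cn^4\tau\,\|h\|^2\le\frac\eta2\,\|h\|^2\,. \]
The map $g\mapsto h$ is linear, and it is injective by~\eqref{eq:hnorm}. The min--max principle now gives $\theta_2(\bk-\be_i)\le\eta/2$, contrary to the choice of $\bk$.
\end{proof}

\section{Hardness}

We reduce from the unconstrained hard-core model, using the following form of its inapproximability.

\begin{theorem}[Sly and Sun~\cite{SS14}]\label{thm:SS}
For $\Delta\ge3$ and $\lam>\lam_c(\Delta)$ there is $c'>0$ such that, unless \textup{NP=RP}, no randomized polynomial-time algorithm approximates $Z_H(\lam)$ within a factor $e^{c'm}$ on $\Delta$-regular graphs $H$ with $m$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{itm:hard}]
Fix a rational $\alpha'$ with $\aS<\alpha'<\alpha$, and let $s=\alpha'/(1-\alpha')$, so that $s>\lS$. Define rational fugacities by
\[ \lam_0=0\,,\qquad\lam_j=s\,(1+\lam_{j-1})^\Delta\quad(j\ge1)\,. \]
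Since $(1+x)^\Delta\ge x/\lS$ for all $x\ge0$, we have $\lam_j\ge(s/\lS)\lam_{j-1}$. As $\lam_1=s>0$, the sequence tends to infinity, and we fix $r$ with $\lam_r>\lam_c(\Delta)$. We also fix an integer $K$ with $\Delta/K\le(\alpha-\alpha')/2$.

\subsection*{Constructing $G$}

Let $H$ be a $\Delta$-regular graph on $m$ vertices, where $m$ is large, and put $m_j=K^{r+1-j}m$. The graph $G$ is the disjoint union of the following pieces.
\begin{itemize}
\item There are $m_1$ isolated vertices, all in $V_1$. We regard them as centers.
\item For $2\le j\le r$, there are $m_j$ copies of $K_{1,\Delta}$, with centers in $V_j$ and leaves in $V_{j-1}$.
\item There is one copy of $H$, contained in $V_r$.
\end{itemize}
Then $G$ has maximum degree $\Delta$ and $n=O(m)$ vertices, and each part has size at least $\beta n$ for a constant $\beta>0$. The part $V_j$ consists of $m_j$ centers and at most $\Delta m_j/K\le(\alpha-\alpha')m_j/2$ other vertices.

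\subsection*{Recovering $Z_H(\lam_r)$}

Consider the hard-core model on $G$ with fugacity $\lam_j$ on $V_j$. Its partition function is
\begin{equation}\label{eq:Z}
Z=\sum_\bk|\cI_\bk|\prod_{j=1}^r\lam_j^{k_j}=Z_H(\lam_r)\prod_{j=1}^r\big(\lam_j+(1+\lam_{j-1})^\Delta\big)^{m_j}\,.
\end{equation}
In this model the centers are occupied independently, and a center in $V_j$ is occupied with probability
\[ \frac{\lam_j}{\lam_j+(1+\lam_{j-1})^\Delta}=\frac s{1+s}=\alpha'\,. \]
By Hoeffding's inequality, with probability at least $1/2$ every $V_j$ has at most $(\alpha+\alpha')m_j/2$ occupied centers. In that event $|I\cap V_j|\le\alpha m_j\le\alpha n_j$ for all $j$. Hence the $\alpha$-admissible vectors $\bk$ contribute at least $Z/2$ to the sum in~\eqref{eq:Z}.

There are at most $(n+1)^r$ such vectors. Suppose we had an algorithm approximating each of their coefficients $|\cI_\bk|$ within a factor $e^{cn}$. After taking medians of repeated runs, all the estimates are correct with probability at least $3/4$. Adding them with the weights in~\eqref{eq:Z} approximates $Z$ within a factor $2e^{cn}$. The last product in~\eqref{eq:Z} is explicit, so we obtain $Z_H(\lam_r)$ within the same factor. Since $n=O(m)$, a small enough constant $c$ gives $2e^{cn}\le e^{c'm}$ for large $m$. By Theorem~\ref{thm:SS}, this implies NP=RP.
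\end{proof}

\end{document}
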